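\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{Mthm}{Main Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\Merg}{\mathcal M_{\rm erg}}
\newcommand{\bR}{\mathbb R}
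\newcommand{\e}{\varepsilon}
\newcommand{\emp}{\mathfrak e}
\newcommand{\pc}{\varphi^{\rm c}}
\newcommand{\pu}{\varphi^{\rm u}}
\newcommand{\Es}{E^{\rm ss}}
\newcommand{\Ec}{E^{\rm c}}
\newcommand{\Eu}{E^{\rm uu}}
\newcommand{\Ws}{\cW^{\rm ss}}
\newcommand{\Wu}{\cW^{\rm uu}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}

\title{A volume formula for the amount of nonhyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the open class of partially hyperbolic diffeomorphisms with a one-dimensional center, minimal strong foliations, and blender-horseshoes of both types. For a $C^r$-generic map in this class, $1\le r\le\infty$, we compute the entropy of the set of points with zero center Lyapunov exponent. It is the minimum of a convex function, defined as the growth rate of an explicit integral with respect to volume. The Legendre--Fenchel transform of this one function gives the entropy of every level set, on both sides of zero. In particular, the slope of the entropy spectrum increases by at most one across zero.

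For every map in the class, we prove that volume satisfies a full large deviation principle. For every $C^2$ map in the class, we prove that the entropy spectrum is real analytic except at three points at most.
\end{abstract}

\maketitle

\section{Introduction}

A transitive diffeomorphism can be robustly nonhyperbolic because two types of hyperbolicity compete in it. When the center bundle is one-dimensional, this competition is recorded by the center Lyapunov exponent, which takes negative, positive, and zero values. D\'iaz, Gelfert, and Zhang \cite{DGZ} measure the failure of hyperbolicity by the entropy of the set where this exponent vanishes. In this paper we compute that entropy for generic maps.

Let $f$ be a diffeomorphism of a closed manifold $M$ with a partially hyperbolic splitting $TM=\Es\oplus\Ec\oplus\Eu$, $\dim\Ec=1$. We work in the open class $\BM^r(M)$ of $C^r$ maps with minimal strong foliations and blender-horseshoes of both types, see Section~\ref{ss.context}. The \emph{entropy spectrum} of $f$ is
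\[
\cE(\alpha)=h_{\rm top}(f,\cL(\alpha)),\qquad
\cL(\alpha)=\Big\{x\colon\lim_{n\to\pm\infty}\frac1n\log\|Df^n|_{\Ec(x)}\|=\alpha\Big\},
\]
where the entropy is that of Bowen \cite{Bow73}. The exponents of ergodic measures fill an interval $[\amin,\amax]$ with $0$ in its interior. By \cite{DGZ}, the function $\cE$ is continuous on this interval and concave on each side of $0$, and the \emph{amount of nonhyperbolicity} $\cE(0)$ is positive.

That description is implicit. Each half of the spectrum comes from its own pressure function, a supremum over the ergodic measures of one index, and $\cE(0)$ is identified as the common limit of the two halves. Three questions remain. Can $\cE(0)$ be computed from the derivative of $f$? Are the two halves related by more than continuity? How regular are they? The last question is raised in \cite[Section 4]{DGZ}.

For $q\in\bR$, consider the growth rate
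\begin{equation}\label{e.V}
V(q)=\lim_{n\to\infty}\frac1n\log\int_M\big|\det Df^n|_{\Eu(x)}\big|\cdot\|Df^n|_{\Ec(x)}\|^q\,d\Leb(x).
\end{equation}
Write $\alpha^+=\max\{\alpha,0\}$.

\begin{Mthm}
Let $r\in\mathbb N\cup\{\infty\}$.
\begin{enumerate}
\item For every $f\in\BM^r(M)$, the limit \eqref{e.V} exists and
\begin{equation}\label{e.main}
\cE(\alpha)\le\alpha^++\inf_{q\in\bR}\big(V(q)-q\alpha\big)\quad\text{for all }\alpha\in[\amin,\amax].
\end{equation}
\item For every $f$ in a residual subset of $\BM^r(M)$, equality holds in \eqref{e.main} for all $\alpha$. In particular,
\[
h_{\rm top}(f,\cL(0))=\min_{q\in\bR}V(q).
\]
\item If $r\ge2$, then for every $f\in\BM^r(M)$ the function $\cE$ is real analytic on $(\amin,\amax)$, except at three points at most.
\end{enumerate}
\end{Mthm}

We will also see that $h_{\rm top}(f)=\max\{V(0),V(1)\}$, a formula in the spirit of Kozlovski's integral formula for entropy \cite{Koz98} (see \cite{Zan26} for recent results on unstable entropy and volume growth). So one convex function gives both the total entropy and its nonhyperbolic part. Item (2) also says that $\cE(\alpha)-\alpha^+$ is concave \emph{across} zero, although $\cE$ itself may have a local minimum there.

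The Main Theorem follows from Theorems~\ref{tA}, \ref{tB}, and \ref{tD} below. The first two concern all invariant measures, and not only their exponents.

\section{Statement of results and context}

In Section~\ref{ss.context} we define the class $\BM^r(M)$. We state the results in Section~\ref{ss.results}, explain the main mechanism in Section~\ref{ss.idea}, and describe the organization of the paper in Section~\ref{ss.org}.

\subsection{Context}\label{ss.context}

Following \cite{DGZ}, let $\BM^r(M)$ be the set of partially hyperbolic $C^r$ diffeomorphisms with one-dimensional center such that
\begin{itemize}
\item the strong foliations $\Ws$ and $\Wu$ are both minimal;
\item some iterate has a stable blender-horseshoe and some iterate has an unstable one.
\end{itemize}
This set is open and is invariant under $f\mapsto f^{-1}$. It contains circle-fibered maps, perturbations of time-one maps of Anosov flows, derived from Anosov maps, and dynamically incoherent maps, see \cite[Section 2.4]{DGZ}. We assume neither dynamical coherence nor orientability of $\Ec$.

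Let $\cP(M)$ be the space of probability measures on $M$ with the weak$*$ topology, and $\Merg(f)$ the set of ergodic measures. Let
\[
\pc=\log\|Df|_{\Ec}\|,\qquad \pu=\log\big|\det Df|_{\Eu}\big|,\qquad \chi(\mu)=\int\pc\,d\mu .
\]
We write $S_n\phi=\sum_{k<n}\phi\circ f^k$ and $\emp_n(x)=\frac1n\sum_{k<n}\delta_{f^k(x)}$. The \emph{defect} of an ergodic measure $\nu$ is the sum of its positive Lyapunov exponents minus its entropy,
\[
D(\nu)=\int\pu\,d\nu+\chi(\nu)^+-h_\nu .
\]

\subsection{Results}\label{ss.results}

Our first result holds for every map in the class.

\begin{maintheorem}[Volume pressure and large deviations]\label{tA}
Let $f\in\BM^1(M)$. For every continuous function $\phi$, the following limit exists and satisfies
\begin{equation}\label{e.pressure}
\cV(\phi):=\lim_{n\to\infty}\frac1n\log\int_Me^{S_n(\pu+\phi)}d\Leb
=\sup_{\nu\in\Merg(f)}\Big(h_\nu-\chi(\nu)^++\int\phi\,d\nu\Big).
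\end{equation}
Let $I\colon\cP(M)\to[0,\infty]$ be the largest lower semi-continuous convex function with $I\le D$ on $\Merg(f)$. Then, for every Borel set $B\subset\cP(M)$,
\[
-\inf_{\operatorname{int}B}I\le\liminf_{n\to\infty}\frac1n\log\Leb\{\emp_n\in B\}
\le\limsup_{n\to\infty}\frac1n\log\Leb\{\emp_n\in B\}\le-\inf_{\overline B}I .
\]
\end{maintheorem}

Note that $V(q)=\cV(q\pc)$. Taking $q=0$ and $q=1$ gives $h_{\rm top}(f)=\max\{V(0),V(1)\}$.

For an invariant measure $\mu$, let
\[
\overline h(\mu)=\limsup_{\nu\to\mu,\ \nu\in\Merg(f)}h_\nu
\]
be the entropy that can be recovered from ergodic measures near $\mu$. Here $\nu=\mu$ is allowed, and $\overline h(\mu)=-\infty$ if $\mu$ is not a limit of ergodic measures. On a basic set one has $\overline h(\mu)=h_\mu$. In our setting this fails in general: it would give $\cE(0)=h_{\rm top}(f)$ whenever there are measures of maximal entropy of both types, contrary to \cite{TY19,CP}. The next result determines $\overline h$.

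\begin{maintheorem}[Generic concavity]\label{tB}
Let $r\in\mathbb N\cup\{\infty\}$. There is a residual set $\mathcal R\subset\BM^r(M)$ such that for $f\in\mathcal R$ the function $\mu\mapsto\overline h(\mu)-\chi(\mu)^+$ is finite and concave on the set of all invariant measures, and
\[
\overline h(\mu)=\chi(\mu)^++\inf_{\phi\in C^0(M)}\Big(\cV(\phi)-\int\phi\,d\mu\Big).
\]
In particular, ergodic measures are dense among invariant ones, and $I(\mu)$ is the lower limit of $D(\nu)$ as ergodic measures $\nu$ tend to $\mu$.
\end{maintheorem}

\begin{maincorollary}[The transition at zero]\label{cC}
Let $f\in\mathcal R$ and let $[q_-,q_+]$ be the set where $V$ attains its minimum. Then $\cE'(0^-)=-q_-$ and $\cE'(0^+)=1-q_+$. Hence
\[
\cE'(0^+)-\cE'(0^-)\le1,
\]
with equality if and only if $V$ has a single minimum point. Moreover, if two ergodic measures have entropies $h_-,h_+$ and exponents $\chi_-<0<\chi_+$, then
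\[
h_{\rm top}(f,\cL(0))\ge\frac{\chi_+h_-+|\chi_-|h_+-|\chi_-|\chi_+}{|\chi_-|+\chi_+}.
\]
\end{maincorollary}

The earlier lower bound, $\cE(0)\ge h_+/(1+K(f)\chi_+)$, involves a non-explicit constant depending on the blenders, see \cite{DGS20,DGZ}.

\begin{maintheorem}[Analyticity]\label{tD}
Let $f\in\BM^2(M)$. There are $\alpha_-\in(\amin,0]$ and $\alpha_+\in[0,\amax)$ such that:
\begin{itemize}
\item on $(\amin,\alpha_-)\cup(\alpha_+,\amax)$ the function $\cE$ is real analytic and $\cE''<0$, and for each $\alpha$ in this set there is exactly one ergodic measure with exponent $\alpha$ and entropy $\cE(\alpha)$;
\item $\cE$ is affine on $[\alpha_-,0]$ and on $[0,\alpha_+]$.
\end{itemize}
\end{maintheorem}

We do not know whether $\mathcal R$ can be taken to be all of $\BM^r(M)$, nor whether the affine pieces can be nontrivial.

\begin{remark}[Earlier work]
The entropy spectrum was first described for step skew-products in \cite{DGR19}. For our class, see \cite{DGZ} and, for the entropies attained by ergodic measures, \cite{DGRZ}. Bonatti and Zhang \cite{BZ19} showed that the closure of $\Merg(f)$ is a union of two convex sets, one for each index. For $C^1$-generic isolated transitive sets, density of periodic measures is proved in \cite{ABC11}, with no control of entropy.

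Large deviation principles for hyperbolic systems go back to \cite{Kif90,You90}. For partially hyperbolic systems, upper bounds appear in \cite{AP06}. The last assertion of Theorem~\ref{tB} has the same form as the rate function found for interval maps in \cite{CRT19}. Theorem~\ref{tD} rests on the theory of strong positive recurrence of Buzzi, Crovisier, and Sarig \cite{BCS25}. Our contribution there is to verify their condition for all the relevant potentials.
\end{remark}

\subsection{Concatenation from contraction to expansion}\label{ss.idea}

Cut an orbit segment at the time when a small center arc is longest. The first piece expands the center and the second one contracts it. Pieces of the same type can be concatenated using only minimality. An expanding piece can also be followed by a contracting one at no cost. This gives Theorem~\ref{tA}. The cut is a nonlinear version of the decomposition used by Climenhaga and Thompson \cite{CT21}.

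A typical orbit of an ergodic measure that mixes both behaviors must also pass from contraction back to expansion. To follow an expanding piece of length $m$ and exponent $\chi_+$, one must hit a target of center width $e^{-m\chi_+}$. A blender can aim at this target, but it needs a time proportional to $m$, and this loses entropy.

Instead, we translate the map in the center direction near a single heteroclinic point. Each pair of pieces is then matched for an interval of translations of length about $e^{-m\chi_+}$. Hence one translation matches this proportion of all pairs at once, and the loss of entropy is just $m\chi_+$. This is the origin of the term $\alpha^+$. The averaging is in the spirit of Marstrand's projection theorem \cite{Mar54}. The perturbations lie in one smooth family that does not depend on $m$, which is why the argument works in every $C^r$ topology.

\subsection{Organization of the paper}\label{ss.org}

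Section~\ref{s.prelim} lists the known results that we use. In Section~\ref{s.stable} we concatenate orbit segments that do not expand the center. In Section~\ref{s.volume} we prove Theorem~\ref{tA}. Section~\ref{s.kick} contains the perturbation. In Section~\ref{s.generic} we prove Theorem~\ref{tB}, Corollary~\ref{cC}, and items (1) and (2) of the Main Theorem. Section~\ref{s.analytic} proves Theorem~\ref{tD}, which implies item (3).

\section{Preliminaries}\label{s.prelim}

From now on, $f\in\BM^1(M)$. Our statements do not depend on the Riemannian metric. We fix a smooth adapted one \cite{Gou07} with $\operatorname{diam}M\le1$. Thus there is $\lambda\in(0,1)$ with
\begin{equation}\label{e.adapted}
\|Df|_{\Es}\|<\lambda\min\{1,e^{\pc}\},\qquad\|(Df|_{\Eu})^{-1}\|<\lambda\min\{1,e^{-\pc}\}.
\end{equation}
These inequalities persist for nearby maps and imply
\begin{equation}\label{e.cs}
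\|Df^k|_{(\Es\oplus\Ec)(x)}\|\le Ce^{S_k\pc(x)}.
\end{equation}

Let $\omega$ be the modulus of continuity of $\pc$, and $W$ the Wasserstein distance on $\cP(M)$. Let $d_n(x,y)=\max_{0\le k\le n}d(f^kx,f^ky)$, and let $B_n(x,\delta)$ be the closed $d_n$-ball. A set is \emph{$(n,\delta)$-separated} if its points are at mutual $d_n$-distance larger than $\delta$. A \emph{center arc} is a $C^1$ arc tangent to $\Ec$, and $|\gamma|$ is its length. We write $\Ws(\gamma,\rho)=\bigcup_{x\in\gamma}\Ws(x,\rho)$, where $\Ws(x,\rho)$ is the ball of radius $\rho$ in the leaf. A hyperbolic set is \emph{contracting} or \emph{expanding} according to its behavior along $\Ec$.

\begin{proposition}[Known facts]\label{p.facts}
The following holds.
\begin{enumerate}
\item[(F1)] The function $\cE$ is continuous on $[\amin,\amax]$ and concave on each side of $0$. For $\alpha\ne0$ it equals $\sup\{h_\nu\colon\nu\in\Merg(f),\ \chi(\nu)=\alpha\}$. For $\alpha=0$ it is at least this supremum \cite{DGZ}.
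\item[(F2)] For every $\mu\in\Merg(f)$ and $\e>0$, there is an ergodic measure $\nu$ supported on a basic set with $W(\mu,\nu)<\e$ and $h_\nu>h_\mu-\e$. See \cite{Gel16} if $\chi(\mu)\neq0$, and \cite{DGS20,YZ20} if $\chi(\mu)=0$.
\item[(F3)] Saddles of the same type are homoclinically related, so finitely many basic sets of one type lie in a common basic set \cite[Section 4]{DGZ}. On a basic set, every invariant measure is a limit of ergodic ones, weak$*$ and in entropy \cite{EKW94}.
\item[(F4)] There is $\e_0>0$ such that $\Ws(\gamma,\e_0)$ is a $C^1$ submanifold tangent to $\Es\oplus\Ec$ for every center arc $\gamma$ with $|\gamma|\le\e_0$ \cite{BBI04}.
\item[(F5)] Every leaf of $\Ws$ meets $\Wu(a)$ for some point $a$ in the orbit of the stable blender-horseshoe.
\end{enumerate}
\end{proposition}

Item (F5) is the defining property of the blender \cite{BD12} combined with minimality. Indeed, a backward iterate of the leaf contains a complete disk in-between, and such a disk contains a point whose backward orbit stays in the blender domain, see \cite[Section 6]{DGZ}.

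The map $f$ is entropy expansive \cite{DFPV12,LVY13}. By \cite[Proposition 2.2]{Bow72}, Katok's entropy formula \cite{Kat80} therefore holds at a fixed scale, in the following form.

\begin{lemma}\label{l.katok}
There is $\delta_0>0$ such that, for every $\nu\in\Merg(f)$, every $\e>0$, and every large $n$, each set of $\nu$-measure at least $1/2$ contains an $(n,\delta_0)$-separated set with at least $e^{n(h_\nu-\e)}$ points.
\end{lemma}

We call a segment $(x,n)$ \emph{$(\nu,\e,A)$-typical} if
\[
W(\emp_n(x),\nu)<\e\quad\text{and}\quad|S_k\pc(x)-k\chi(\nu)|\le\e k+A\ \text{ for }0\le k\le n .
\]
Given $\nu$ and $\e$, the ergodic theorem provides $A$ such that, for all large $n$, the set of such points $x$ has measure at least $1/2$.

\section{Stable orbit segments}\label{s.stable}

In this section we turn separated families of orbit segments into ergodic measures. Only (F4) and the minimality of $\Wu$ are used. Throughout, $0<\rho\le\delta\le\e_0$.

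\begin{definition}
A segment $(x,n)$ is \emph{$(\rho,\delta)$-stable} if there is a center arc $\gamma$ of length $\rho$, with $x$ as an endpoint, such that $|f^k(\gamma)|\le\delta$ for $0\le k\le n$.
\end{definition}

\begin{lemma}\label{l.stable}
Let $x\in M$ and $n\ge0$.
\begin{enumerate}
\item If $A\ge0$ and $S_k\pc(x)\le A-k\,\omega(\delta)$ for $0\le k\le n$, then $(x,n)$ is $(e^{-A}\delta,\delta)$-stable.
\item If $(x,n)$ is $(\delta,\delta)$-stable, then $S_n\pc(x)\le n\,\omega(\delta)$.
\item There is $t\in\{0,\dots,n\}$ such that $(f^tx,n-t)$ is $(\delta,\delta)$-stable for $f$ and $(f^tx,t)$ is $(\delta,\delta)$-stable for $f^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Center arcs starting at $x$ exist by Peano's theorem. If the iterates of such an arc $\gamma$ before time $k$ have length at most $\delta$, then $\log(|f^k\gamma|/|\gamma|)$ differs from $S_k\pc(x)$ by at most $k\,\omega(\delta)$. This gives (1), by induction on $k$, and (2).

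For (3), take a center arc of length $\delta$ starting at $x$. Let $\gamma$ be its largest initial subarc with $\max_{0\le k\le n}|f^k\gamma|\le\delta$. This maximum equals $\delta$ and is attained at some time $t$. The arc $f^t(\gamma)$ has both required properties.
\end{proof}

By minimality of $\Wu$, all sufficiently large strong unstable disks are arbitrarily dense. Together with (F4), this gives $T=T(\rho,\delta)\ge1$ such that
\begin{equation}\label{e.T}
f^T\big(\Wu(p,(1-\lambda)\delta)\big)\cap\Ws(\gamma,\rho)\ne\emptyset
\end{equation}
for every point $p$ and every center arc $\gamma$ of length $\rho$. Compact pieces of strong leaves vary continuously with the map. Hence $T$ can be chosen uniformly on compact families in $\BM^1(M)$ satisfying \eqref{e.adapted}.

\begin{lemma}[Concatenation]\label{l.glue}
Let $(x_1,n_1),\dots,(x_j,n_j)$ be segments that are $(\rho,\delta)$-stable, except possibly the first. Let $t_i=\sum_{l<i}(n_l+T)$. Then there is a point $z$ with $d_{n_i}(f^{t_i}z,x_i)\le3\delta$ for all $i$.
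\end{lemma}

\begin{proof}
Let $\gamma_i$ be the arc associated to $(x_i,n_i)$, and let $z_1=x_1$. Given $z_i$, put $s=t_i+n_i$ and use \eqref{e.T} to choose $z_{i+1}$ with
\[
f^s(z_{i+1})\in\Wu(f^sz_i,(1-\lambda)\delta),\qquad f^{s+T}(z_{i+1})\in\Ws(\gamma_{i+1},\rho).
\]
The new orbit follows the segment $(x_{i+1},n_{i+1})$ within $2\delta$. At a time $k\le s$, it differs from the previous orbit by at most $(1-\lambda)\delta\lambda^{s-k}$. These corrections add up to at most $\delta$, so $z=z_j$ works.
\end{proof}

\begin{proposition}\label{p.count}
Let $E\ne\emptyset$ be an $(n,8\delta)$-separated set such that $(x,n)$ is $(\rho,\delta)$-stable for all $x\in E$. Then there is $\nu\in\Merg(f)$ with
\[
h_\nu\ge\frac{\log\card E-1}{n+T}
\]
whose $W$-distance to the convex hull of $\{\emp_n(x)\colon x\in E\}$ is at most $3\delta+T/n$.
\end{proposition}

\begin{proof}
Let $N=n+T$. Let $X$ be the compact set of points $z$ such that $d_n(f^{jN}z,E)\le3\delta$ for all $j\ge0$. By Lemma~\ref{l.glue} and compactness, every infinite sequence in $E$ is followed by a point of $X$. Hence $X$ contains $(jN,\delta)$-separated sets with $(\card E)^j$ points.

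The set $Y=\bigcup_{i<N}f^i(X)$ is thus compact and forward invariant, with entropy at least $N^{-1}\log\card E$. The variational principle gives an ergodic measure $\nu$ on $Y$ with the stated entropy. The estimate on the distance follows by considering the empirical measures of a $\nu$-generic point of $Y$.
\end{proof}

\begin{corollary}\label{c.partition}
Let $\phi$ be continuous and $\e>0$. For every small $\delta$ there is $n_0$ with the following property. Let $J\subset\bR$ be an interval and $n\ge n_0$. Let $E$ be an $(n,8\delta)$-separated set of points $x$ such that $(x,n)$ is $(\delta,\delta)$-stable and $\frac1nS_n\pc(x)\in J$. Then
\[
\frac1n\log\sum_{x\in E}e^{S_n\phi(x)}\le\e+\sup\Big\{h_\nu+\int\phi\,d\nu\colon\nu\in\Merg(f),\ d(\chi(\nu),J)<\e\Big\}.
\]
\end{corollary}

\begin{proof}
Split $E$ into $O(n)$ classes according to the integer part of $S_n\phi$, and apply Proposition~\ref{p.count} to the class $E'$ that contributes most to the sum. For small $\delta$ and large $n$, the resulting measure satisfies $d(\chi(\nu),J)<\e$ and $\int\phi\,d\nu\ge\frac1nS_n\phi(x)-\e/2$ for all $x\in E'$. Since $\log\card E'=O(n)$, it also satisfies $h_\nu\ge\frac1n\log\card E'-O(1/n)$.
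\end{proof}

\section{Volume estimates: Proof of Theorem \ref{tA}}\label{s.volume}

We first estimate the volume of Bowen balls. Then we prove an upper bound for the integral in \eqref{e.pressure} and a lower bound for deviations.

\subsection{Bowen balls}

\begin{lemma}\label{l.volume}
For every $\e>0$ and every small $\delta>0$ there is $C>1$ such that, for all $x$ and $n$,
\[
C^{-1}e^{-\e n}\le\Leb(B_n(x,\delta))\cdot\exp\Big(S_n\pu(x)+\max_{0\le t\le n}S_t\pc(x)\Big)\le Ce^{\e n}.
\]
\end{lemma}

\begin{proof}
Use exponential charts at the points $f^k(x)$, with coordinates $(v^{\rm s},v^{\rm c},v^{\rm u})\in\bR^d$ that are isometric on each of the three bundles. Let $L_k$ be the block diagonal matrix of $Df(f^kx)$. Given a small $\theta>0$, the expression of $f$ in these charts extends from a ball of uniform radius to a diffeomorphism $F_k$ of $\bR^d$ with $\|DF_k-L_k\|\le\theta$.

Let $t$ be a time at which the maximum is attained. For $v_0\in\bR^d$, let $v_{k+1}=F_k(v_k)$ and
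\[
\Phi(v_0)=(v_0^{\rm s},v_t^{\rm c},v_n^{\rm u}).
\]

Consider first a linear system $w_{k+1}=A_kw_k$ with $\|A_k-L_k\|\le\theta$ for $0\le k<n$, and put $A_k=L_k$ for all other $k$. By the cone criterion, it has an invariant splitting $\widetilde E^{\rm s}_k\oplus\widetilde E^{\rm c}_k\oplus\widetilde E^{\rm u}_k$ that is $O(\theta)$-close to the coordinate splitting. As the system is block diagonal before time $0$ and after time $n$,
\[
\widetilde E^{\rm c}_0\oplus\widetilde E^{\rm u}_0=\{w^{\rm s}=0\},\qquad
\widetilde E^{\rm s}_n\oplus\widetilde E^{\rm c}_n=\{w^{\rm u}=0\}.
\]
So $w_0^{\rm s}$ depends only on the $\widetilde E^{\rm s}$-component of the solution, and $w_n^{\rm u}$ only on its $\widetilde E^{\rm u}$-component. The map $w_0\mapsto(w_0^{\rm s},w_t^{\rm c},w_n^{\rm u})$ is therefore block triangular. Its determinant has modulus
\begin{equation}\label{e.det}
\exp\big(S_t\pc(x)+S_n\pu(x)+O(\theta n+1)\big).
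\end{equation}
The $\widetilde E^{\rm s}$-component decreases from time $0$ on, and the $\widetilde E^{\rm u}$-component increases up to time $n$. By the choice of $t$, the $\widetilde E^{\rm c}$-component is at most $e^{O(\theta n+1)}$ times its size at time $t$. Hence
\begin{equation}\label{e.apriori}
\max_{0\le k\le n}|w_k|\le e^{O(\theta n+1)}\,|(w_0^{\rm s},w_t^{\rm c},w_n^{\rm u})|.
\end{equation}

The difference of two orbits of $(F_k)$ solves a linear system of this kind. So \eqref{e.apriori} shows that $\Phi$ is injective and proper. Its Jacobian is given by \eqref{e.det}, and thus $\Phi$ is a diffeomorphism of $\bR^d$. For small $\delta$, the image of $B_n(x,\delta)$ under $\Phi$ lies in the unit ball. By \eqref{e.apriori}, it contains a ball of radius $\delta e^{-O(\theta n+1)}$. A change of variables proves the lemma, if $\theta$ is small with respect to $\e$.
\end{proof}

\subsection{The upper bound}

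Let $P(\phi)$ denote the supremum in \eqref{e.pressure}.

\begin{proposition}\label{p.upper}
For every continuous $\phi$,
\[
\limsup_{n\to\infty}\frac1n\log\int_M e^{S_n(\pu+\phi)}d\Leb\le P(\phi).
\]
\end{proposition}

\begin{proof}
Fix $\e>0$. Take $\delta$ so small that Corollary~\ref{c.partition} applies to $f$ and $f^{-1}$, that Lemma~\ref{l.volume} applies with radius $16\delta$, and that all functions involved vary by less than $\e$ on balls of radius $16\delta$.

Given $n$, let $M_t$ be the set of points for which $t$ is as in Lemma~\ref{l.stable}(3). These sets cover $M$. Choose a maximal $(t,8\delta)$-separated set $E_1\subset M_t$ and a maximal $(n-t,8\delta)$-separated set $E_2\subset f^t(M_t)$.

By Lemma~\ref{l.stable}(2), Corollary~\ref{c.partition} applies to $E_2$ with $J=(-\infty,\e]$. The measures that appear have $\chi(\nu)^+\le2\e$. Therefore
\[
\sum_{x_2\in E_2}e^{S_{n-t}\phi(x_2)}\le Ce^{(n-t)(P(\phi)+3\e)},
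\]
where $C$ accounts for short segments. Next apply the corollary to $f^{-1}$, the set $f^t(E_1)$, and the function $\phi-\pc$. Now the measures have $\chi(\nu)\ge-2\e$, so that $-\chi(\nu)\le-\chi(\nu)^++2\e$. Therefore
\[
\sum_{x_1\in E_1}e^{S_t(\phi-\pc)(x_1)}\le Ce^{t(P(\phi)+3\e)}.
\]

For $(x_1,x_2)\in E_1\times E_2$, consider the set $M_t\cap B_t(x_1,8\delta)\cap f^{-t}B_{n-t}(x_2,8\delta)$. These sets cover $M_t$. Each nonempty one lies in $B_n(x,16\delta)$ for any of its points $x$. By Lemma~\ref{l.volume}, the integral of $e^{S_n(\pu+\phi)}$ over this ball is at most
\[
Ce^{O(\e n)}\,e^{S_t(\phi-\pc)(x_1)}\,e^{S_{n-t}\phi(x_2)}.
\]
Summing over $x_1$, $x_2$, and $t$ gives the bound $C(n+1)e^{n(P(\phi)+O(\e))}$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{p.lower}
Let $\nu_-,\nu_+$ be ergodic with $\chi(\nu_-)<0<\chi(\nu_+)$, and let $t\in[0,1]$. For every neighborhood $U$ of $\mu=t\nu_-+(1-t)\nu_+$ in $\cP(M)$,
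\[
\liminf_{n\to\infty}\frac1n\log\Leb\{\emp_n\in U\}\ge-tD(\nu_-)-(1-t)D(\nu_+).
\]
\end{proposition}

\begin{proof}
By continuity in $t$, we may assume $0<t<1$. Fix a small $\e<|\chi(\nu_-)|/2$. Take $\delta<\min\{\e,\delta_0/8\}$ as in Lemma~\ref{l.volume}, such that $\pc$ and $\pu$ vary by less than $\e$ on balls of radius $3\delta$. Choose $A$ as at the end of Section~\ref{s.prelim} for both measures, and let $T=T(e^{-A}\delta,\delta)$.

Write $n=n_++T+n_-$ with $n_-=\lfloor tn\rfloor$. Lemma~\ref{l.katok} gives $(n_\pm,\delta_0)$-separated sets $E_\pm$ of $(\nu_\pm,\e,A)$-typical segments with $\card E_\pm\ge e^{n_\pm(h_{\nu_\pm}-\e)}$. The segments of $E_-$ are $(e^{-A}\delta,\delta)$-stable, by Lemma~\ref{l.stable}(1). So, for each $(x,y)\in E_+\times E_-$, Lemma~\ref{l.glue} gives a point $z$ that follows first $x$ and then $y$.

The balls $B_n(z,\delta)$ are pairwise disjoint. They lie in $\{\emp_n\in U\}$ if $\e$ is small and $n$ is large. Moreover,
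\[
\max_{0\le k\le n}S_k\pc(z)\le n_+\chi(\nu_+)+O(\e n),\qquad S_n\pu(z)\le n\Big(\int\pu\,d\mu+o(1)\Big),
\]
where $o(1)$ tends to $0$ with $\e$. Adding the lower bounds of Lemma~\ref{l.volume} over all pairs and letting $\e\to0$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
By (F2), the supremum $P(\phi)$ can be taken over measures with $\chi(\nu)\ne0$. Proposition~\ref{p.lower} with $t\in\{0,1\}$ then bounds the lower limit in \eqref{e.pressure} from below by $P(\phi)$. With Proposition~\ref{p.upper}, this proves \eqref{e.pressure}.

We have $\cV(\phi-\pu)=\sup_{\nu\in\Merg(f)}(\int\phi\,d\nu-D(\nu))$. By convex duality,
\begin{equation}\label{e.dual}
I(\mu)=\sup_{\phi\in C^0(M)}\Big(\int\phi\,d\mu-\cV(\phi-\pu)\Big).
\end{equation}
As $\cP(M)$ is compact, the upper large deviation bound follows from \cite[Theorem 4.5.3]{DZ98}.

For the lower bound, let $U$ be open, $\mu\in U$, and $I(\mu)<\infty$. The point $(\mu,I(\mu))$ is a limit of finite convex combinations of points $(\nu,s)$ with $\nu$ ergodic and $s\ge D(\nu)$. By (F2), we may take each $\nu$ on a basic set. Group these measures according to the sign of their exponent. The function $\chi^+$ is affine on each sign, so by (F3) each group can be replaced by one ergodic measure, with an arbitrarily small error. We obtain measures $t\nu_-+(1-t)\nu_+\in U$ for which $tD(\nu_-)+(1-t)D(\nu_+)$ exceeds $I(\mu)$ by an arbitrarily small amount. Proposition~\ref{p.lower} completes the proof.
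\end{proof}

\section{Concatenation from contraction to expansion}\label{s.kick}

This section is devoted to the following result, which is the key to Theorem~\ref{tB}.

\begin{proposition}\label{p.kick}
Let $f\in\BM^r(M)$. Let $\nu_-,\nu_+$ be ergodic measures supported on basic sets, with exponents $\chi_-<0<\chi_+$ and entropies $h_-,h_+$. Let $t\in(0,1)$ and assume that $\mu=t\nu_-+(1-t)\nu_+$ has $\chi(\mu)<0$. Then there are maps $g_j\to f$ in the $C^r$ topology and measures $\nu_j\in\Merg(g_j)$ such that $\nu_j\to\mu$ and
\[
\liminf_{j\to\infty}h_{\nu_j}(g_j)\ge th_-+(1-t)(h_+-\chi_+).
\]
\end{proposition}

Fix $0<\e<|\chi(\mu)|/20$. Then fix $\delta<\min\{\e,\e_0,\delta_0/32\}$ with $\omega(\delta)<\e$. We will find one map and one measure with errors of order $\e$.

\subsection{The family of perturbations}

Let $\Gamma_+$ be a basic set supporting $\nu_+$. By (F3), there is a contracting chain transitive hyperbolic set $\Gamma_-$ that contains the support of $\nu_-$ and the orbit of the stable blender-horseshoe: add heteroclinic orbits joining these two sets in both directions. The sets $\Gamma_-$ and $\Gamma_+$ are disjoint. Pick $b\in\Gamma_+$. By (F5), there are $a\in\Gamma_-$ and
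\[
z\in\Wu(a)\cap\Ws(b).
\]

The set $\Gamma_-\cup\Gamma_+\cup\{f^k(z)\colon k\ne0\}$ is compact and does not contain $z$. Choose a closed coordinate ball $O$ around $z$ that is disjoint from it. Let $e$ be a constant vector field in these coordinates that spans $\Ec$ at $z$. Let $\psi_\tau$ be the flow of a smooth vector field that is supported in $O$ and equals $e$ near $z$. Define
\[
g_\tau=\psi_\tau\circ f .
\]
Fix $\tau_0>0$ so small that, for $|\tau|\le\tau_0$, the map $g_\tau$ lies in $\BM^r(M)$, is $\e$-close to $f$ in the $C^r$ topology, satisfies \eqref{e.adapted}, and has $|\pc_{g_\tau}-\pc|<\e$.

\subsection{Two families of segments}

\begin{claim}\label{c.segments}
For every $\eta>0$ there is $A$ such that, for all large $n$ and $m$, there are an $(n,\delta_0/2)$-separated set $E_-$ and an $(m,\delta_0/2)$-separated set $E_+$ with the following properties:
\begin{itemize}
\item $\card E_-\ge e^{n(h_--2\e)}$ and $\card E_+\ge e^{m(h_+-2\e)}$;
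\item the corresponding segments are $(\nu_\pm,2\e,A)$-typical, and their full orbits stay $\eta$-close to $\Gamma_\pm$;
\item $f^n(E_-)\subset B(a,\eta)$ and $E_+\subset B(b,\eta)$.
\end{itemize}
\end{claim}

\begin{proof}
We may assume $\eta<\min\{\delta,\e/2\}$. By the shadowing lemma, $\eta'$-pseudo-orbits in $\Gamma_\pm$ are $\eta$-shadowed for some $\eta'>0$. There is $L$ such that any two points of $\Gamma_-$ are joined by an $\eta'$-pseudo-orbit in $\Gamma_-$ of length between $1$ and $L$.

Lemma~\ref{l.katok} gives a separated set of typical segments of length $n-L$ in $\Gamma_-$. Join the end of each segment to $a$. Keep a proportion at least $1/L$ of them for which the connection has one and the same length $l$. Extend these segments backward by $L-l$ iterates and shadow them. This gives $E_-$. The set $E_+$ is obtained in the same way, with connections from $b$ to the beginning of each segment.
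\end{proof}

\subsection{Matching a pair of segments}

\begin{claim}\label{c.match}
There is $C$ such that the following holds if $\eta$ is small and then $n,m$ are large. For every $(x,y)\in E_-\times E_+$ there is an interval $I_{xy}\subset[-\tau_0,\tau_0]$ of length
\[
\ell=e^{-m(\chi_++5\e)}
\]
such that for each $\tau\in I_{xy}$ some point $p$ satisfies
\[
\begin{aligned}
d(g_\tau^kp,f^kx)&\le C\lambda^{n-k}&&\text{for }0\le k<n,\\
d(g_\tau^{n+k}p,f^ky)&\le C\lambda^k+Ce^{A-\e m}&&\text{for }0\le k\le m.
\end{aligned}
\]
\end{claim}

\begin{proof}
Take small disks $\Delta^{\rm u}\subset\Wu(a)$ and $\Delta^{\rm s}\subset\Ws(b)$ around $z$. For small $\eta$, the leaves $\Wu(f^nx)$ and $\Ws(y)$ contain disks $\Delta^{\rm u}_x$ and $\Delta^{\rm s}_y$ that are $C^1$-close to these. They lie at bounded leaf distance from $f^n(x)$ and $y$.

If the disks and $\eta$ are small, the sets $f^{-k}(\Delta^{\rm u}_x)$ and $f^k(\Delta^{\rm s}_y)$, $k\ge1$, stay at a uniform distance from $O$. Indeed, for bounded $k$ they are close to $f^{\mp k}(z)$, and for large $k$ they are close to $\Gamma_\mp$.

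The map $(w,\tau,v)\mapsto w+\tau e-v$, defined on $\Delta^{\rm u}\times\bR\times\Delta^{\rm s}$, vanishes at $(z,0,z)$ and has an invertible derivative there. Hence, for small $\eta$, there are $|\tau_{xy}|<\tau_0/2$ and a point
\[
v\in\psi_{\tau_{xy}}(\Delta^{\rm u}_x)\cap\Delta^{\rm s}_y
\]
close to $z$. Let $I_{xy}$ be the interval of length $\ell$ centered at $\tau_{xy}$.

By (F4), there is a disk $\Sigma$ of uniform size through $v$ that is tangent to $\Es\oplus\Ec$. It is uniformly transverse to $\psi_\tau(\Delta^{\rm u}_x)$. So for $\tau\in I_{xy}$ these two disks meet at a point $v_\tau$, which is joined to $v$ by a curve $\zeta\subset\Sigma$ of length at most $C\ell$.

As $d(f^kv,f^ky)\le C\lambda^k$ and $(y,m)$ is typical, we have $S_k\pc(v)\le k(\chi_++3\e)+A+C$ for $k\le m$. The curve $\zeta$ is tangent to $\Es\oplus\Ec$. By \eqref{e.cs} and induction on $k\le m$,
\[
|f^k(\zeta)|\le C\ell\,e^{k(\chi_++4\e)+A}\le Ce^{A-\e m}.
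\]
The induction is valid because the last quantity is smaller than $\delta$ for large $m$. In particular, $f^k(v_\tau)\notin O$ for $1\le k\le m$.

Let $p=f^{-n}(\psi_{-\tau}(v_\tau))\in f^{-n}(\Delta^{\rm u}_x)$. Then $g_\tau^k(p)=f^k(p)$ for $0\le k<n$, and $g_\tau^{n+k}(p)=f^k(v_\tau)$ for $0\le k\le m$. Both estimates follow.
\end{proof}

\subsection{End of the proof of Proposition \ref{p.kick}}

Choose $k_0$ with $C\lambda^{k_0}<\delta_0/16$. Take $\eta$ so small that points of $B(a,\eta)$ stay $\delta_0/2$-close to one another for $k_0$ backward iterates, and points of $B(b,\eta)$ do so for $k_0$ forward iterates. This fixes $A$. Let $N$ be large, $n=\lfloor tN\rfloor$, and $m=N-n$.

All the intervals $I_{xy}$ lie in $[-\tau_0,\tau_0]$. Hence some $\tau$ belongs to at least
\begin{equation}\label{e.pigeon}
\frac{\ell}{2\tau_0}\card E_-\card E_+\ge\frac1{2\tau_0}\exp\big(nh_-+m(h_+-\chi_+)-7\e N\big)
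\end{equation}
of them, and to at least one. Put $g=g_\tau$ and let $E$ be the set of the corresponding points $p$.

By the choice of $\eta$, distinct points of $E_-$ are separated before time $n-k_0$, and distinct points of $E_+$ after time $k_0$. So, by Claim~\ref{c.match}, distinct pairs give points that are $(N,\delta_0/4)$-separated for $g$. The empirical measures of these points at time $N$ are $3\e$-close to $\mu$.

Let $\pi(k)=k\chi_-$ for $k\le n$ and $\pi(k)=n\chi_-+(k-n)\chi_+$ for $k\ge n$. This function is convex and $\pi(0)=0$. Hence $\pi(k)\le k\pi(N)/N\le k(\chi(\mu)+\e)$ for $k\le N$. For $p\in E$ and $k\le N$ we get
\[
\sum_{i<k}\pc_g(g^ip)\le\pi(k)+4\e k+A'\le A'-15\e k,
\]
with $A'$ independent of $N$. The function $\pc_g$ varies by less than $3\e$ between $\delta$-close points. By Lemma~\ref{l.stable}(1), the segments $(p,N)$ are therefore $(e^{-A'}\delta,\delta)$-stable for $g$.

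Apply Proposition~\ref{p.count} to $g$ and $E$. The time $T$ is uniform on the compact family $\{g_\tau\colon|\tau|\le\tau_0\}$, so it does not depend on $N$. For large $N$, \eqref{e.pigeon} gives $\nu\in\Merg(g)$ with
\[
W(\nu,\mu)<7\e,\qquad h_\nu(g)\ge th_-+(1-t)(h_+-\chi_+)-8\e .
\]
Letting $\e\to0$ proves the proposition. \qed

\section{Generic concavity: Proof of Theorem \ref{tB}}\label{s.generic}

In this section we pass from the perturbations of Section~\ref{s.kick} to generic maps, and then from measures to exponents.

\subsection{Proof of Theorem \ref{tB}}

For $g\in\BM^r(M)$, let $\cC(g)\subset\cP(M)\times[0,\infty)$ be the closure of
\[
\{(\nu,s)\colon\nu\in\Merg(g),\ 0\le s\le h_\nu(g)\}.
\]
This set is compact and locally uniformly bounded in $g$. By (F2), it does not change if we use only measures on basic sets. Basic sets persist, with conjugacies close to the identity, so $g\mapsto\cC(g)$ is lower semi-continuous. As $\BM^r(M)$ is a Baire space, the continuity points of this map form a residual set $\mathcal R$.

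Fix $f\in\mathcal R$. Then $\overline h(\mu)=\sup\{s\colon(\mu,s)\in\cC(f)\}$. The function $\sigma=\overline h-\chi^+$ is upper semi-continuous.

\begin{claim}\label{c.concave}
Let $\nu_0,\nu_1$ be ergodic measures on basic sets, $t\in[0,1]$, and $\mu=t\nu_0+(1-t)\nu_1$. Then
\[
\sigma(\mu)\ge t\big(h_{\nu_0}-\chi(\nu_0)^+\big)+(1-t)\big(h_{\nu_1}-\chi(\nu_1)^+\big).
\]
\end{claim}

\begin{proof}
If the exponents have the same sign, this follows from (F3). Otherwise, write $\nu_0=\nu_-$ and $\nu_1=\nu_+$ as in Proposition~\ref{p.kick}. The right-hand side is then $th_-+(1-t)(h_+-\chi_+)$. By upper semi-continuity, we may assume $0<t<1$ and $\chi(\mu)\neq0$.

If $\chi(\mu)<0$, Proposition~\ref{p.kick} and the continuity of $\cC$ at $f$ give
\[
\sigma(\mu)=\overline h(\mu)\ge th_-+(1-t)(h_+-\chi_+).
\]
If $\chi(\mu)>0$, the same proposition applied to $f^{-1}$ gives $\overline h(\mu)\ge(1-t)h_++t(h_-+\chi_-)$. Subtracting $\chi(\mu)=t\chi_-+(1-t)\chi_+$, we get the same bound for $\sigma(\mu)$.
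\end{proof}

By (F2), whenever $\sigma(\mu)$ is finite, the point $(\mu,\sigma(\mu))$ is a limit of points $(\nu,h_\nu-\chi(\nu)^+)$ with $\nu$ ergodic on a basic set. So Claim~\ref{c.concave} and upper semi-continuity imply that $\sigma$ is concave.

It follows that $\sigma\ge-\|\pc\|_\infty$ on finite convex combinations of ergodic measures. These are dense, so the bound holds for all invariant measures. Thus $\sigma$ is finite.

By Theorem~\ref{tA}, $\cV(\phi)=\sup_\mu(\sigma(\mu)+\int\phi\,d\mu)$. As $\sigma$ is concave and upper semi-continuous, convex duality gives $\sigma(\mu)=\inf_\phi(\cV(\phi)-\int\phi\,d\mu)$. By \eqref{e.dual}, $I(\mu)=\int\pu\,d\mu-\sigma(\mu)$ for invariant $\mu$, which is the last assertion. \qed

\subsection{Proof of items (1) and (2) of the Main Theorem and of Corollary \ref{cC}}

For every $f\in\BM^1(M)$, Theorem~\ref{tA} and (F1) give
\begin{equation}\label{e.legendre}
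V(q)=\max_{\alpha\in[\amin,\amax]}\big(\cE(\alpha)-\alpha^++q\alpha\big).
\end{equation}
This proves item (1).

Let $f\in\mathcal R$. The continuity of $\cE$ and (F1) imply $\overline h(\mu)\le\cE(\chi(\mu))$. They also imply that equality is attained for each $\alpha$, by a limit of ergodic measures whose exponents tend to $\alpha$ and whose entropies tend to $\cE(\alpha)$. Hence
\[
\cE(\alpha)-\alpha^+=\max\{\sigma(\mu)\colon\chi(\mu)=\alpha\}.
\]
By Theorem~\ref{tB}, this function is concave. It is also continuous, so it is recovered from \eqref{e.legendre} by duality. The infimum at $\alpha=0$ is a minimum because $\amin<0<\amax$. This proves item (2).

By duality, the superdifferential of $\cE(\alpha)-\alpha^+$ at $0$ is $[-q_+,-q_-]$. This gives the one-sided derivatives in Corollary~\ref{cC}. The last inequality of the corollary is the concavity of this function at the three points $\chi_-<0<\chi_+$, together with $\cE(\chi_\pm)\ge h_\pm$. \qed

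\section{Analyticity: Proof of Theorem \ref{tD}}\label{s.analytic}

In this section, $f\in\BM^2(M)$, so that $\pc$ is H\"older continuous. We treat negative exponents. Positive ones follow by considering $f^{-1}$.

\subsection{Strong positive recurrence}

We recall the notions of \cite{BCS25}. A \emph{$(\gamma,\e)$-Pesin block} is a set $G$ for which there is $K$ such that the orbit of each $x\in G$ has an invariant splitting $E^{\rm s}\oplus E^{\rm u}$ with
\[
\max\big\{\|Df^n|_{E^{\rm s}(f^kx)}\|,\|Df^{-n}|_{E^{\rm u}(f^kx)}\|\big\}\le Ke^{-\gamma n+\e|k|}\quad\text{for all }n\ge0,\ k\in\mathbb Z.
\]
For an invariant Borel set $X$, let $P_X(\phi)$ be the supremum of $h_\nu+\int\phi\,d\nu$ over the ergodic measures on $X$. The map $f$ is \emph{strongly positive recurrent} for $\phi$ on $X$ if there is $\gamma>0$ with the following property. For every $\e>0$ there are a Borel $(\gamma,\e)$-Pesin block $G$ and numbers $p<P_X(\phi)$ and $c>0$ such that $\nu(G)\ge c$ for each ergodic $\nu$ on $X$ with $h_\nu+\int\phi\,d\nu>p$.

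The next statement combines the coding theorem of \cite{BCS25} with the spectral gap theorem of \cite{CS09}.

\begin{theorem}[\cite{BCS25,CS09}]\label{t.spr}
Let $f$ be a $C^2$ diffeomorphism that is strongly positive recurrent for a H\"older function $\phi$ on a Borel homoclinic class $X$. Then exactly one ergodic measure $\mu$ on $X$ attains $P_X(\phi)$. For every H\"older function $\psi$, the map $s\mapsto P_X(\phi+s\psi)$ is real analytic near $0$. Its first derivative at $0$ is $\int\psi\,d\mu$. Its second derivative at $0$ is positive, unless $\psi$ has the same average on all periodic orbits in $X$.
\end{theorem}

Let $X$ be the Borel homoclinic class of the contracting saddles. Every hyperbolic ergodic measure is homoclinically related to a saddle of the same index. So, by (F3), the ergodic measures on $X$ are exactly those with $\chi<0$. By (F1),
\[
P_-(q):=P_X(q\pc)=\max_{\amin\le\alpha\le0}\big(\cE(\alpha)+q\alpha\big).
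\]
Let $q_*=-\cE'(0^-)\in(-\infty,\infty]$. By concavity, $P_-(q)>\cE(0)$ if and only if $q<q_*$.

\begin{proposition}\label{p.spr}
For every $q<q_*$, the map $f$ is strongly positive recurrent for $q\pc$ on $X$.
\end{proposition}

\subsection{Proof of Proposition \ref{p.spr}}

Write $P=P_-(q)$. As $P>\cE(0)$, there are $\kappa>0$ and $0<\gamma<|\log\lambda|$ such that
\begin{equation}\label{e.gap}
\cE(\alpha)+q\alpha\le P-2\kappa\quad\text{for all }\alpha\in[-2\gamma,0].
\end{equation}
Let $\xi=\pc+\gamma$ and
\[
Z=\{x\colon S_k\xi(x)\le0\text{ for all }k\ge0\}.
\]

Let $\nu$ be ergodic with $\chi(\nu)<0$ and $h_\nu+q\chi(\nu)>P-\kappa$. By \eqref{e.gap}, $\chi(\nu)<-2\gamma$, so $S_k\xi\to-\infty$ almost everywhere. Almost every orbit therefore visits $Z$, at the time when $S_k\xi$ is maximal. The successive visits cut it into \emph{blocks}.

If $x\in Z$ starts a block of length $R$, then $R$ is the first time at which $\max_{k\ge1}S_k\xi(x)$ is attained. Hence
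\begin{equation}\label{e.block}
-\|\xi\|_\infty\le S_R\xi(x)\le0 .
\end{equation}
Call a block \emph{long} if $R>L$. Let $\beta_L(\nu)$ be the proportion of time that a $\nu$-typical orbit spends in long blocks.

\begin{claim}\label{c.escape}
For every $\eta\in(0,1)$ there is $L$ such that $\beta_L(\nu)\le\eta$ for every ergodic $\nu$ with $\chi(\nu)<0$ and $h_\nu+q\chi(\nu)>P-\kappa\eta/2$.
\end{claim}

\begin{proof}
Let $\e<\min\{\gamma/2,\kappa\}$ be small. Take $\delta<\delta_0/16$ as in Corollary~\ref{c.partition} for $q\pc$, with $\omega(8\delta)<\e$. Every segment that starts in $Z$ is $(\delta,\delta)$-stable, by Lemma~\ref{l.stable}(1), and its average of $\pc$ is at most $-\gamma$. So the sum of $e^{qS_l\pc}$ over an $(l,8\delta)$-separated set of such segments is at most $Ce^{l(P+\e)}$, where $C\ge1$ depends on $\e$ and $\delta$.

If $L$ is large, \eqref{e.block} shows that the average of $\pc$ on a long block lies in $[-3\gamma/2,-\gamma]$. By \eqref{e.gap} and Corollary~\ref{c.partition}, the corresponding sum over long blocks of length $l$ is at most $e^{l(P-\kappa)}$.

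Cut a typical orbit segment of length $n$ into long blocks, maximal runs of short blocks, and two end pieces. For large $n$, on a set $Y_n$ of measure at least $1/2$, the following holds:
\begin{itemize}
\item the end pieces have total length at most $\e n$;
\item the long blocks have total length at least $(\beta_L(\nu)-\e)n$;
\item $|S_n\pc-n\chi(\nu)|\le\e n$.
\end{itemize}
There are at most $2n/L+3$ pieces. So the number of ways to choose their positions and types is at most $e^{no_L(1)}$, where $o_L(1)\to0$ as $L\to\infty$.

Let $E\subset Y_n$ be given by Lemma~\ref{l.katok}. For each type and length $l$, fix a maximal $(l,8\delta)$-separated set of pieces. Approximate each piece of each $x\in E$ by an element of the corresponding set. As $16\delta<\delta_0$, these data determine $x$. Multiplying the bounds above gives
\[
e^{n(h_\nu+q\chi(\nu)-O(\e))}\le\sum_{x\in E}e^{qS_n\pc(x)}\le e^{n(P-\kappa\beta_L(\nu)+O(\e)+o_L(1))}.
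\]
Here the factor $C^{2n/L+3}$ is absorbed in $o_L(1)$, and the constants in $O(\e)$ depend only on $f$ and $q$. Thus
\[
\kappa\beta_L(\nu)\le P-h_\nu-q\chi(\nu)+O(\e)+o_L(1).
\]
Choose $\e$ and then $L$ so that the last two terms add up to at most $\kappa\eta/2$.
\end{proof}

Now let $\e>0$ and $\theta=\min\{1/4,\e/(4\|\xi\|_\infty)\}$. Apply Claim~\ref{c.escape} with $\eta=\theta/4$. Let $u(y)\ge0$ be the first entrance time of $y$ in $Z$, and let $B=\{u>L\}$. Then $\nu(B)\le\theta/4$ for all the measures in the claim. By the maximal ergodic inequality, applied to $f$ and to $f^{-1}$, the set
\[
G=\big\{x\colon\card\{|i|\le N\colon f^i(x)\in B\}\le\theta(2N+1)\text{ for all }N\ge0\big\}
\]
satisfies $\nu(G)\ge1/2$.

Let $x\in G$, $k\in\mathbb Z$, and $l=u(f^kx)$. Then $l$ is finite, and $f^{k+i}(x)\in B$ for $0\le i<l-L$. Hence $l-L\le\theta(2|k|+2l+1)$, that is, $l\le2L+1+4\theta|k|$. It follows that, for all $n\ge0$,
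\[
S_n\pc(f^kx)\le-\gamma n+\|\xi\|_\infty\,l\le-\gamma n+\e|k|+(2L+1)\|\xi\|_\infty .
\]
By \eqref{e.adapted} and \eqref{e.cs}, $G$ is a $(\gamma,\e)$-Pesin block for the splitting $(\Es\oplus\Ec)\oplus\Eu$. \qed

\subsection{End of the proof of Theorem \ref{tD}}

By (F2), the exponents of the periodic orbits in $X$ are dense in $[\amin,0]$. So Proposition~\ref{p.spr} and Theorem~\ref{t.spr} show that $P_-$ is real analytic on $(-\infty,q_*)$, with $P_-''>0$ and $P_-'(q)=\chi(\mu_q)$. Here $\mu_q$ is the unique ergodic measure on $X$ that attains $P_-(q)$.

The slope of $P_-$ tends to $\amin$ as $q\to-\infty$. Hence $P_-'$ is an analytic diffeomorphism from $(-\infty,q_*)$ onto an interval $(\amin,\alpha_-)$ with $\alpha_-\le0$. For $\alpha=P_-'(q)$, duality gives
\[
\cE(\alpha)=P_-(q)-q\alpha=h_{\mu_q},\qquad\cE'(\alpha)=-q,\qquad\cE''(\alpha)=-1/P_-''(q)<0 .
\]
Any ergodic measure with exponent $\alpha$ and entropy $\cE(\alpha)$ attains $P_-(q)$, and so equals $\mu_q$.

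Finally, $\cE'(\alpha)\to-q_*=\cE'(0^-)$ as $\alpha\nearrow\alpha_-$. By concavity, $\cE$ is affine on $[\alpha_-,0]$. This proves Theorem~\ref{tD} and completes the proof of the Main Theorem. \qed

\end{document}
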